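\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\n}{\mathbf n}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}

\title{\bf Positivity of the canonical energy of thin black rings and black Saturns under biaxial perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We show that every thin black ring in five dimensions, with one or two spins, is linearly stable in the sense of Hollands and Wald under perturbations preserving both rotational symmetries. The canonical energy is also positive for an explicit family of black Saturns. Both results come from a general bound for the Morse index of a biaxial black hole in terms of its rod structure and its thermodynamics.

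\section{Introduction}

Let $g$ be a stationary solution of the five dimensional vacuum Einstein equations with two commuting rotations $\eta_j=\partial/\partial\phi^j$ of period $2\pi$. In Weyl coordinates it reads
\begin{align}\label{metric}
g=-N^2dt^2+f^{-1}e^{2\psi}(d\rho^2+dz^2)+F_{jl}(d\phi^j-w^jdt)(d\phi^l-w^ldt),
\end{align}
where $f=\det F$ and $\rho=N\sqrt f$. Denote by $(\Sigma,h,k)$ the slice $t=0$ and by $\beta=-w^j\eta_j$ the shift. The boundary $B=B_1\cup\dots\cup B_m$ of $\Sigma$ consists of the bifurcation surfaces of the horizons, which have surface gravities $\kappa_i$ and angular velocities $\Omega_{ij}$. Let $\n$ be the unit normal of $B$ pointing into $\Sigma$.

For arbitrary $T^2$-invariant data $(h,k)$ on $\Sigma$, let $M$ be the ADM mass, $A_i$ the area of $B_i$, and $J_{ij}=-\frac1{8\pi}\int_{B_i}k(\eta_j,\n)$ its angular momenta. Keeping $N,\beta,\kappa_i,\Omega_{ij}$ fixed, set
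\begin{align}\label{ham}
\mathcal H={}&M-\sum_i\frac{\kappa_iA_i}{8\pi}-\sum_{i,j}\Omega_{ij}J_{ij}\nonumber\\
&-\frac1{16\pi}\int_\Sigma\Big[N\big(R_h+(\tr k)^2-|k|^2\big)+2\big\langle\beta,\operatorname{div}(k-(\tr k)h)\big\rangle\Big]\dvol_h .
\end{align}
The stationary data are a critical point of $\mathcal H$, and the Hessian $\E$ at this point is the \emph{canonical energy}. Along a family of solutions of the constraints it equals $\delta^2M-\sum\frac{\kappa_i}{8\pi}\delta^2A_i-\sum\Omega_{ij}\delta^2J_{ij}$. Hollands and Wald \cite{HW} identified positivity of $\E$ at fixed areas and angular momenta as the criterion for linear stability under axisymmetric perturbations.

The black rings of Emparan--Reall \cite{ER} and Pomeransky--Sen'kov \cite{PS} form a thin and a fat branch. Heuristic arguments of Elvang--Emparan--Virmani \cite{EEV} and numerical tests of Figueras--Murata--Reall \cite{FMR} led to the following expectation.

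\medskip
\noindent{\bf Conjecture 1.1} Thin black rings are stable under rotationally symmetric perturbations.
\medskip

We prove this in the sense of \cite{HW}. The class of backgrounds is as follows. Estimates $O(r^{-a})$ are always understood to gain one power of $r$ with each derivative.

\begin{definition}\label{def}
We call \eqref{metric} a biaxial black hole if the following hold.
\begin{itemize}
\item[(i)] The orbit space $\Sigma/T^2$ is the half plane $\{\zeta=z+i\rho:\rho\ge0\}$, whose boundary is divided into finitely many intervals, called rods. The horizon rods $\Gamma_i=B_i/T^2$ are compact and disjoint. On each of the other rods, the axis rods, $\eta_1$ or $\eta_2$ vanishes.
\item[(ii)] The metric is smooth at the axes and extends smoothly across each $B_i$, with $\kappa_i>0$.
\item[(iii)] In the chart $(r_1e^{i\phi^1},r_2e^{i\phi^2})\in\mathbb R^4$ given by $(r_1+ir_2)^2=2\zeta$, the fields $h-\delta$, $N-1$, $\beta$ are $O(r^{-2})$ and $k=O(r^{-3})$.
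\end{itemize}
We write $\ell_i$ for the length of $\Gamma_i$ and $n$ for the number of bounded axis rods.
\end{definition}

\noindent{\bf Remark 1.1} (Examples) Balanced nonextremal black rings have $m=n=1$. Black Saturns \cite{EF}, which consist of a ring around a spherical black hole, have $m=2$, $n=1$. See \cite{CCG,CES} for their regularity.
\medskip

A \emph{perturbation} is a smooth $T^2$-invariant solution $p=(\gamma,\delta k)$ of the linearized vacuum constraints on $\Sigma$ with
\begin{align}\label{decay}
\gamma=\delta h=O(r^{-3/2}),\qquad \delta k=O(r^{-5/2}).
\end{align}
Let $\V$ be the space of perturbations with $\delta A_i=\delta J_{ij}=0$ for which the linearized null expansions of $B$ vanish. The last requirement is the horizon gauge condition of \cite{HW}. We say that the black hole has \emph{positive energy} if $\E\ge0$ on $\V$, with equality only for pure gauge perturbations. Its \emph{index} is the largest dimension of a subspace of $\V$ on which $\E$ is negative definite.

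The balanced nonextremal rings are labelled in \cite{PS} by a scale and by numbers $0\le\nu<1$, $2\sqrt\nu<\lambda<1+\nu$. The thin branch is
\begin{align}\label{thin}
(\lambda^2-4\nu)(3+3\nu+2\lambda)<(1+\nu)(1-\nu)^2 .
\end{align}
For the singly spinning rings $\nu=0$, this is the familiar range $\lambda<\frac12$.

\begin{theorem}\label{main}
(a) Every thin black ring, singly or doubly spinning, has positive energy. Every other balanced nonextremal black ring of \cite{PS} has index at most one.

(b) Consider the balanced black Saturns with $\bar c_2=0$ in \cite{EF}, whose central black hole has zero angular momentum. Let $d$ be the length of the axis rod between the two horizons. If $\ell_1,\ell_2\le d/50$, the black Saturn has positive energy.
\end{theorem}

This is deduced from a general index bound. Call a perturbation \emph{proportional} if there are numbers $t_1,t_2$ with
\begin{align}\label{prop}
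\delta J_{ij}=t_jJ_{ij}\quad\text{for all }i,j.
\end{align}
We take $t_j=0$ if all $J_{ij}$ with this $j$ vanish. When $p$ is proportional and tangent to a smooth family of biaxial black holes, define
\begin{align}\label{T}
\T(p)=\sum_i\delta\Big(\frac{\kappa_iA_i}{8\pi}\Big)\,\delta\log A_i+\sum_{i,j}\delta(\Omega_{ij}J_{ij})\,t_j .
\end{align}
Where the areas and angular momenta are coordinates on the family, $\T$ is the Hessian of the mass with respect to their logarithms.

\begin{theorem}\label{index}
Consider a biaxial black hole with $n$ bounded axis rods. Let $\mathcal S$ be a space of proportional perturbations tangent to a smooth family of biaxial black holes, on which $\T$ is negative definite. Then the index is at most $n-\dim\mathcal S$. If $\dim\mathcal S=n$, the black hole has positive energy.
\end{theorem}

\noindent{\bf Remark 1.2} One may take $\mathcal S=0$, so the index never exceeds $n$. In particular, the Myers--Perry black holes, for which $n=0$, have positive energy. For $n=1$, one direction in which the mass is strictly concave in the logarithmic variables forces positivity of $\E$ on the whole infinite dimensional space $\V$.

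\medskip
\noindent{\bf Remark 1.3} For a connected horizon, \cite{HW} shows that $\E$ is conserved. Thus $\E^{1/2}$ is a conserved norm for perturbations of thin rings modulo gauge, which excludes growing modes in the sense of \cite{HW}. We do not prove pointwise bounds or decay, nor the instability of fat rings found in \cite{FMR}. The symmetry assumption is essential, since thin rings are numerically unstable without it \cite{SWay,FKT}.

\subsection{Outline of the proof and main ideas}

A biaxial black hole determines a harmonic map $\Phi$ into $SL(3,\mathbb R)/SO(3)$. This map is large and singular on the axes, so in components its linearized operator has large lower order terms of no apparent sign. Li \cite{Li} met such terms for large harmonic maps between hyperbolic planes. He wrote the operator covariantly on the pullback bundle, where nonpositive curvature and Kato's inequality give a lower bound that does not depend on the size of the map. We apply this idea to $\Phi$. It shows that the bulk part of $\E$ is nonnegative in Weyl coordinates.

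Two obstacles remain. The first is a negative boundary term, the variance of $\delta\psi$ over each horizon rod. We remove it by a gauge transformation that moves $B$ off the horizon. Such a transformation can only lower $\E$, because $B$ is a stable minimal hypersurface, so a lower bound in the new gauge suffices. Finding the transformation is a Dirichlet problem in a slit plane, with $n$ linear obstructions. Hence the index is at most $n$.

The second obstacle is that $n=1$ for thin and fat rings alike. To separate them we let the areas and angular momenta vary. Rescaling the angular momenta is an isometry of the target, so the curvature argument survives for the Hessian $\widetilde\E$ taken in the variables $\log A_i$, $\log|J_{ij}|$. This form still has at most $n$ negative directions. Stationary perturbations are $\widetilde\E$-orthogonal to $\V$, and on them $\widetilde\E=\T$. For a thin ring a stationary perturbation supplies the only negative direction, so there is none in $\V$.

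\subsection{History}

The turning point argument of Arcioni--Lozano-Tellechea \cite{AL} suggested that fat rings have one more unstable mode than thin rings. A radial potential built from rings with conical singularities led to the same picture in \cite{EEV}. Figueras--Murata--Reall \cite{FMR} numerically found violations of a local Penrose inequality for fat rings, and none for the perturbations of thin rings that they tried. Hollands--Wald \cite{HW} proved that this inequality is equivalent to positivity of $\E$. Prabhu--Wald \cite{PW} split $\E$ into kinetic and potential parts and proved that the kinetic part is always positive, leaving the sign of the potential part open. Benomio \cite{Be} studied scalar waves on black rings. We know of no earlier proof of positivity for a black ring or for a vacuum solution with several horizons.

The harmonic map reduction is due to Maison \cite{Ma}. Negative curvature of the target was used to obtain positive energies on Kerr by Ionescu--Klainerman \cite{IK} and Gudapati \cite{Gu}, and to prove mass inequalities by Schoen--Zhou \cite{SZ}. The Penrose-type inequalities of Khuri--Sokolowsky--Weinstein \cite{KSW} and Alaee--Kunduri \cite{AK} use Weyl coordinates. The first of these retains a horizon integral, and our boundary term has the same origin. In four dimensions the preprint \cite{OAI} overcomes that integral by a conformal-cut lemma. Our displacement of $B$ is a linear device with the same purpose.

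Section 2 collects the reduction and the first law. Section 3 computes the energy in the Weyl gauge, and Section 4 constructs this gauge. Theorem \ref{index} is proved in Section 5 and Theorem \ref{main} in Section 6. Appendix A verifies the stability of $B$.

\section{Notations and Preliminaries}

\subsection{Weyl coordinates}

Directions tangent to the $T^2$ orbits are called vertical, and those orthogonal to them horizontal. We use the standard description of the smooth structure, see \cite{HY}.
\begin{itemize}
\item Near an interior point of an axis rod on which $\eta_j$ vanishes, $r_j=\rho$ is a polar radius for $\phi^j$.
\item Near a \emph{corner} $z_*$, where two axis rods meet, write $\zeta-z_*=v^2$. Then $\operatorname{Re}v$ and $\operatorname{Im}v$ are the two polar radii.
\item Near $\Gamma_i$, with midpoint $z_i$, write $\zeta=z_i+\frac{\ell_i}4(v+v^{-1})$, $|v|\ge1$. Then $|v|-1$ is a defining function of $B_i$, and $\arg v$, $\pi-\arg v$ are polar radii at the two ends.
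\end{itemize}
An invariant function or horizontal vector field is smooth on $\Sigma$ exactly when its extension by reflection across the axes is smooth in these local variables. Since $F_{12}=O(r_j^2)$ at an axis, the cosine
\[
\epsilon=F_{12}/\sqrt{F_{11}F_{22}}
\]
vanishes on the axes, is $O(r^{-2})$ at infinity, and satisfies $\sup|\epsilon|<1$.

The surface $B_i$ is totally geodesic and $|dN|=\kappa_i$ on it. Therefore
\begin{align}\label{hor}
\psi=-\log\kappa_i,\quad\partial_\rho\psi=0\quad\text{on }\Gamma_i,\qquad A_i=4\pi^2\int_{\Gamma_i}e^\psi dz=\frac{4\pi^2\ell_i}{\kappa_i}.
\end{align}

\subsection{Even data and the harmonic map}

Let $\iota$ be the reflection $\phi^j\mapsto-\phi^j$. The involution $(h,k)\mapsto(\iota^*h,-\iota^*k)$ preserves the background, the constraints and $\mathcal H$. Hence $\V$ is the $\E$-orthogonal sum of its even and odd parts.

Even data have the form
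\[
h=h_\perp+F_{jl}d\phi^jd\phi^l,\qquad k=2\vartheta_j\,d\phi^j,
\]
where $h_\perp$ and $\vartheta_j=k(\eta_j,\cdot)$ are horizontal. The trace of $k$ vanishes on $\Sigma$ and on every invariant hypersurface. So the null expansions of such a hypersurface are $\pm H$, where $H$ is its mean curvature. The momentum constraints say precisely that there are twist potentials $\omega_j$ with
\[
d\omega_j=2\sqrt f*_\perp\vartheta_j .
\]
Near an axis on which $\eta_1$ vanishes, $k$ is smooth if and only if
\begin{align}\label{axis}
\omega_1=\mathrm{const}+r_1^4a_1,\qquad\omega_2=\mathrm{const}+r_1^2a_2
\end{align}
with smooth invariant $a_1,a_2$. The same holds with the indices exchanged, and both conditions are imposed at a corner. These conditions do not involve $h$, and are linear in each $\omega_j$. The potentials are locally constant on the union of the axis rods, and the jump of $\omega_j$ across $\Gamma_i$ is a fixed multiple of $J_{ij}$. We describe even data satisfying the momentum constraints by the pair $(h,\omega)$.

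Regard $\Phi=(F,\omega)$ as a map into $\mathcal Z=\{F>0\}\times\mathbb R^2$ with the metric
\begin{align}\label{target}
\tfrac14(d\log f)^2+\tfrac14\tr(F^{-1}dF)^2+\tfrac12f^{-1}F^{jl}d\omega_jd\omega_l .
\end{align}
This is the symmetric space $SL(3,\mathbb R)/SO(3)$, whose sectional curvature is nonpositive \cite{Ma}. The translations of $\omega$ and the maps
\begin{align}\label{iso}
(F,\omega)\mapsto(LFL^T,(\det L)L\omega),\qquad L\in GL(2,\mathbb R),
\end{align}
are isometries, and together they act transitively. Put $q=fh_\perp$. From
\begin{gather*}
R_h=R_{h_\perp}-\Delta_\perp\log f-\tfrac14|d\log f|^2-\tfrac14\tr(F^{-1}dF)^2,\\
fR_q=R_{h_\perp}-\Delta_\perp\log f,\qquad |k|^2=\tfrac12f^{-1}F^{jl}\langle d\omega_j,d\omega_l\rangle,
\end{gather*}
we obtain
\begin{align}\label{red}
(R_h-|k|^2)\dvol_h=\sqrt f\,\big(R_q-|d\Phi|_q^2\big)\,dA_q\,d\phi^1d\phi^2 .
\end{align}
For the background, $q=e^{2\psi}|d\zeta|^2$ and $\Phi$ solves the harmonic map equation \cite{Ma}
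\begin{align}\label{hm}
\nabla_\rho(\rho\,\partial_\rho\Phi)+\nabla_z(\rho\,\partial_z\Phi)=0 .
\end{align}
Here $\nabla$ is the connection on $\Phi^*T\mathcal Z$. The local descriptions in Section 2.1 show that $\rho|d\Phi|$, computed with the flat metric $|d\zeta|^2$, is bounded on bounded sets.

\subsection{The first law}

In \eqref{ham}, the mass flux through a large sphere and the integral over its interior are combined before taking the limit. The limit then exists for all data with the decay \eqref{decay}.

The first law \cite{SW,HW} states that $\mathcal H$ has zero first variation at the stationary data, for all invariant variations with this decay. Indeed, after integration by parts the interior terms vanish by stationarity. The boundary term at infinity cancels $\delta M$. On $B_i$ we have $N=0$, $\partial_\n N=\kappa_i$ and $\beta=-\Omega_{ij}\eta_j$, so the boundary term there cancels the area and angular momentum terms. The same argument applies to any invariant asymptotically flat slice ending at $B$, with the lapse and shift of $\partial_t$ on that slice.

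Consequently $\E(p)=\frac{d^2}{ds^2}\mathcal H\big|_{s=0}$ along \emph{any} smooth curve of such data with tangent $p$. Primes will denote $s$-derivatives at $s=0$. For all curves used to evaluate $\E$ below, $h''=O(r^{-3})$, so the mass term does not contribute.

\begin{lemma}\label{orth}
Let $p_0$ be tangent to a smooth curve of data induced by biaxial black holes on invariant slices ending at $B$. Denote derivatives along this curve by $\delta_0$. Then for every perturbation $p$,
\[
\E(p_0,p)=\sum_i\frac{\delta_0\kappa_i}{8\pi}\,\delta A_i(p)+\sum_{i,j}\delta_0\Omega_{ij}\,\delta J_{ij}(p).
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_s$ be \eqref{ham} formed with the lapse, shift, surface gravities and angular velocities of the $s$-th member. By the first law, its derivative at the $s$-th data in the direction $p$ is zero. Differentiate this identity in $s$. The terms containing $\delta_0N$ and $\delta_0\beta$ are multiplied by the linearized constraints of $p$, and so they vanish. The remaining terms give the formula.
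\end{proof}

\section{Geometric Setting of the Potential Energy}

For a section $\xi$ of $\Phi^*T\mathcal Z$, define
\[
\mathcal I(\xi)=\int_{\rho>0}\sum_{a=\rho,z}\Big(|\nabla_a\xi|^2-\big\langle\mathbf R(\xi,\partial_a\Phi)\partial_a\Phi,\xi\big\rangle\Big)\rho\,d\rho\,dz,
\]
where $\mathbf R$ is the curvature tensor of $\mathcal Z$. As in \cite{Li}, the sign of the curvature and Kato's inequality give
\begin{align}\label{kato}
\mathcal I(\xi)\ge\int|\nabla\xi|^2\rho\,d\rho\,dz\ge\int\big|d|\xi|\big|^2\rho\,d\rho\,dz .
\end{align}

For an even perturbation, set $\delta\psi=\frac14\tr_\perp\gamma+\frac12\delta\log f$. If the horizontal part of $\gamma$ is a multiple of $h_\perp$, then $\delta q=2\delta\psi\,q$.

\begin{definition}
An even perturbation is in the Weyl gauge if the horizontal part of $\gamma$ is a multiple of $h_\perp$ and $\delta\psi$ is constant on each $\Gamma_i$.
\end{definition}

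By \eqref{hor}, this constant is $\delta\log A_i$. No condition on the mean curvature of $B$ is imposed here. For proportional perturbations we introduce
\begin{align}\label{tilde}
\widetilde\E(p)=\E(p)+\sum_i\frac{\kappa_iA_i}{8\pi}(\delta\log A_i)^2+\sum_{i,j}\Omega_{ij}J_{ij}t_j^2 .
\end{align}

\begin{proposition}\label{formula}
If $p$ is even, proportional and in the Weyl gauge, then
\[
\widetilde\E(p)=\frac\pi2\,\mathcal I(\xi)
\]
for some section $\xi$ of $\Phi^*T\mathcal Z$. If $t_1=t_2=0$, then $\xi=\delta\Phi$, and $|\xi|\to0$ at infinity.
\end{proposition}

\begin{proof}
{\bf Step 1. Choice of the curve.} By \eqref{prop}, the additive constants in $\delta\omega_j$ can be chosen so that $\varpi_j=\delta\omega_j-t_j\omega_j$ vanishes on all axis rods. Take
\[
h_s=h\exp(sh^{-1}\gamma),\qquad\omega_{j,s}=e^{st_j}(\omega_j+s\varpi_j).
\]
By \eqref{axis} these are smooth even data satisfying the momentum constraints, and their tangent is $p$. Moreover
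\begin{gather*}
F_s=F\exp(sF^{-1}\delta F),\qquad q_s=e^{2\psi+2s\delta\psi}|d\zeta|^2,\\
A_i(s)=A_ie^{s\,\delta\log A_i},\qquad J_{ij}(s)=J_{ij}e^{st_j}.
\end{gather*}
So the second derivatives of the area and angular momentum terms of $\mathcal H$ cancel the two sums in \eqref{tilde}.

By \eqref{red}, the constraint density vanishes to first order in $s$. We may therefore replace its prefactor $N\sqrt{f_s}$ by $\rho$ when taking the second derivative. Also $R_{q_s}dA_{q_s}=-2\Delta(\psi+s\delta\psi)\,d\rho\,dz$ is affine in $s$. Thus
\begin{align}\label{e1}
\widetilde\E(p)=\frac\pi4\lim_{R\to\infty}\int_{r<R}\big(|d\Phi_s|^2\big)''\rho\,d\rho\,dz .
\end{align}

{\bf Step 2. Removal of the rescaling.} Let $P=\operatorname{diag}(b_1,b_2)$, where $2b_1+b_2=t_1$ and $b_1+2b_2=t_2$. The isometry \eqref{iso} with $L=e^{-sP}$ sends $\Phi_s$ to
\[
\widetilde\Phi_s=(\widetilde F_s,\omega+s\varpi),\qquad\widetilde F_s=e^{-sP}F_se^{-sP}.
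\]
Hence we may replace $\Phi_s$ by $\widetilde\Phi_s$ in \eqref{e1}. Let $\xi$ and $\alpha$ be the velocity and covariant acceleration of $\widetilde\Phi_s$ at $s=0$. By the second variation formula and \eqref{hm},
\begin{align}\label{e2}
\tfrac\rho2\big(|d\widetilde\Phi_s|^2\big)''=\rho\sum_a\Big(|\nabla_a\xi|^2-\langle\mathbf R(\xi,\partial_a\Phi)\partial_a\Phi,\xi\rangle\Big)+\sum_a\partial_a\big(\rho\langle\partial_a\Phi,\alpha\rangle\big).
\end{align}
The first sum is nonnegative. It remains to show that the divergence contributes nothing.

{\bf Step 3. Size of $\xi$ and $\alpha$.} The $F$-component of $\xi$ is $\delta F-PF-FP$. Normalize $\eta_1,\eta_2$ to unit length, an operation that commutes with $P$. Since $\sup|\epsilon|<1$, this component is bounded in the metric \eqref{target}.

The $\omega$-component $\xi_\omega$ has length comparable to $f^{-1/2}\sum_j|\varpi_j|/|\eta_j|$. By \eqref{axis} it is bounded and vanishes on the axes. Integrating $d\varpi_j$ from the axes on rescaled annuli gives $|\xi_\omega|=O(r^{-3/2})$. This proves the last assertion of the proposition.

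The submanifolds $\omega=\mathrm{const}$ are totally geodesic. With $C=FP-PF$, the curve $\widetilde F_s$ has acceleration
\[
\alpha_F=\widetilde F''-\widetilde F'F^{-1}\widetilde F'=CF^{-1}\delta F-\delta F\,F^{-1}C+PC-CP+CF^{-1}C .
\]
The entries of $C$ are constant multiples of $F_{12}$, so $|\alpha_F|\lesssim|\epsilon|$. Since $\log\det\widetilde F_s$ is affine, $\alpha_F$ is orthogonal to the scaling direction $F$.

The $\omega$-coordinate of $\widetilde\Phi_s$ is affine in $s$, so $\alpha-\alpha_F$ consists of the Christoffel terms containing $\xi_\omega$. By \eqref{target} and homogeneity, its $F$-component is $O(|\xi_\omega|^2)$ and its $\omega$-component is $O(|\xi||\xi_\omega|)$. In particular $\alpha$ is bounded, vanishes on the axes, and is $O(r^{-3/2})$.

{\bf Step 4. Boundary terms.} Integrate \eqref{e2} over $\{\rho>\varepsilon,\ r<R\}$. On $\rho=\varepsilon$ the flux density $\rho\langle\partial_\rho\Phi,\alpha\rangle$ is bounded uniformly in $\varepsilon$. It tends to zero at interior points of axis rods because $\alpha$ does. It tends to zero at interior points of horizon rods because $d\Phi$ is bounded there. So this flux vanishes in the limit by dominated convergence.

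The flux through $r=R$ equals $(4\pi^2)^{-1}\int_{r=R}N\langle d\Phi(\n),\alpha\rangle\,dA_h$, where $\n$ is now the unit normal of the sphere. The $F$-component of $d\Phi(\n)$ is the vertical part of $\mathcal L_\n h$, which is $\frac2rF+O(r^{-3})$. Its $\omega$-component is $O(|k|)=O(r^{-3})$. By Step 3 the integrand is $O(r^{-4})$, and the flux is $O(R^{-1})$. Now \eqref{e1} and monotone convergence finish the proof.
\end{proof}

\section{Construction of the Weyl Gauge}

In this section $X$ denotes a smooth invariant horizontal vector field on $\Sigma$ with $X=O(r^{-1/2})$. It is automatically tangent to the axes, but need not be tangent to $B$. If $p$ is an even perturbation, so is
\[
p^X=p+\mathcal L_X(h,k).
\]
The values of $\delta A_i$ and $\delta J_{ij}$ are the same for $p$ and $p^X$, since $B$ is minimal and $\omega$ is constant along the axes.

\subsection{Existence of the gauge}

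\begin{proposition}\label{gauge}
The even perturbations $p$ such that $p^X$ is in the Weyl gauge for some $X$ form a subspace of codimension at most $n$.
\end{proposition}

\begin{proof}
They clearly form a subspace. Write the trace-free horizontal part of $\gamma$ as $2f^{-1}e^{2\psi}\operatorname{Re}(\mu\,d\bar\zeta^2)$, and identify $X$ with the function $Y=X^z+iX^\rho$. Passing to $p^X$ changes $\mu$ by $\partial_{\bar\zeta}Y$. Where $Y$ is holomorphic, it changes $\delta\psi$ by $X\psi+\operatorname{Re}\partial_\zeta Y$. By \eqref{hor}, on $\Gamma_i$ this change is $\partial_z\operatorname{Re}Y$.

{\bf Step 1. Local solutions.} Near each corner and each horizon rod, use the variable $v$ of Section 2.1. After reflection across the axes, the Beltrami coefficient is smooth on a disc, or on a closed collar of the unit circle. Extend it smoothly with compact support and solve the $\bar\partial$ equation by the Cauchy transform. Average the solution over the reflections and cut it off. This gives a smooth vector field on $\Sigma$. After applying it, we may assume that $\mu=0$ near all corners and horizon rods.

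{\bf Step 2. The remaining Beltrami coefficient.} Now $\mu(\bar\zeta)=\overline{\mu(\zeta)}$ extends $\mu$ to a smooth function on $\mathbb C$ of size $O(|\zeta|^{-3/4})$. Define
\[
Y_1(\zeta)=-\frac1\pi\int_{\mathbb C}\Big(\frac1{\zeta-\zeta'}+\frac1{\zeta'}\Big)\mu(\zeta')\,dA(\zeta').
\]
Then $\partial_{\bar\zeta}Y_1=-\mu$ and $Y_1(\bar\zeta)=\overline{Y_1(\zeta)}$. Also $Y_1=O(|\zeta|^{1/4})$, the derivative bounds following from interior elliptic estimates. This corresponds to $X=O(r^{-1/2})$. The function $Y_1$ is holomorphic near the corners and the horizon rods.

{\bf Step 3. The horizon condition.} Let $g_i$ be the function on $\Gamma_i$ that vanishes at both endpoints and for which $\delta\psi+\partial_zg_i$ is constant. Both $g_i$ and $Y_1|_{\Gamma_i}$ are smooth even functions of $\arg v$. Let $U$ be the bounded harmonic function on $\mathbb C\setminus\bigcup\Gamma_i$ with
\[
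U=g_i-Y_1\quad\text{on both sides of }\Gamma_i .
\]
It is even in $\rho$ and smooth up to each slit in the variable $v$. Its fluxes around the $m$ slits add up to zero.

Suppose that all these fluxes vanish, which is $m-1$ conditions. Then $U=\operatorname{Re}Y_2$ for a bounded holomorphic function $Y_2$ with $Y_2(\bar\zeta)=\overline{Y_2(\zeta)}$. The sum $Y=Y_1+Y_2$ is real on the axis rods and has $\operatorname{Re}Y=g_i$ on $\Gamma_i$. It therefore achieves both requirements of the Weyl gauge.

{\bf Step 4. Smoothness and counting.} In the variable $v$ the vector field has the component $Y/(d\zeta/dv)$. The denominator has simple zeros at the corners and at the ends of the horizon rods, where $Y$ is holomorphic in $v$ and smooth up to the boundary. So the field is smooth on $\Sigma$ if $Y$ vanishes at these points. At the ends of $\Gamma_i$ this holds by the choice of $g_i$. At each corner it is one real condition.

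If there are $n_0$ corners, there are $2m+n_0$ rod endpoints. Hence $n=(2m+n_0-1)-m=m-1+n_0$, which is the number of conditions imposed. Carry out the construction of $Y_1$ and $U$ for any $n+1$ even perturbations. Some nontrivial linear combination of them satisfies all $n$ conditions, and the proposition follows.
\end{proof}

\subsection{Change of the energy}

Let
\[
Q_i(u)=\int_{B_i}\big(|\nabla u|^2-\operatorname{Ric}_h(\n,\n)u^2\big)
\]
be the second variation of the area of $B_i$. By Lemma \ref{stable}, $Q_i\ge0$.

\begin{lemma}\label{move}
If $p$ is an even perturbation with $\delta H=0$ on $B$, then
\[
\E(p)=\E(p^X)+\sum_i\frac{\kappa_i}{8\pi}Q_i(\langle X,\n\rangle).
\]
\end{lemma}

\begin{proof}
Consider the curve $(h_s,\omega_s)=(h+s\gamma,\omega+s\delta\omega)$ and its pullback by the flow $\varphi_s$ of $X$. To define the pullback, extend everything smoothly across $B$. The second order jets at $s=0$ on $\Sigma$ do not depend on the extension. The two curves have tangents $p$ and $p^X$. They both satisfy the momentum constraints and have the same angular momenta.

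Let $\mathcal C_s$ be the Hamiltonian constraint density of $(h_s,\omega_s)$. Since $\mathcal C_0=\mathcal C'=0$ on $\Sigma$,
\[
(\varphi_s^*\mathcal C_s)''=\mathcal C''+2\mathcal L_X\mathcal C'+\mathcal L_X^2\mathcal C_0=\mathcal C''.
\]
So only the area terms of $\mathcal H$ distinguish the two curves. With $u=\langle X,\n\rangle$, minimality of $B_i$ gives
\[
\big(|\varphi_s(B_i)|_{h_s}\big)''=\big(|B_i|_{h_s}\big)''+2\int_{B_i}u\,\delta H+Q_i(u).
\]
The middle term is zero by assumption.
\end{proof}

\section{The proof of Theorem 1.2}

\subsection{Odd perturbations}

The next lemma is due to Prabhu--Wald \cite{PW}. We include a proof covering several horizons and the decay \eqref{decay}.

\begin{lemma}\label{odd}
Every odd perturbation has $\E(p)\ge0$, with equality only if $p$ is pure gauge.
\end{lemma}

\begin{proof}
We can write $\gamma=2F_{jl}\,d\phi^ja^l$ and $\delta k=2\vartheta_ja^j+\hat k$. Here the $a^j$ are smooth invariant horizontal one-forms, and $\hat k$ has no mixed horizontal-vertical part. Put $\Theta_s=\mathrm{Id}+s\,a^j\otimes\eta_j$ and use the curve
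\[
h_s=h(\Theta_s\cdot,\Theta_s\cdot),\qquad k_s=(k+s\hat k)(\Theta_s\cdot,\Theta_s\cdot).
\]
The volume form, $A_i$ and $J_{ij}$ do not change along it. The momentum constraints in the directions $\eta_j$ continue to hold, because invariant vertical fields are divergence free. The Kaluza--Klein formula for $R_{h_s}$ now gives
\begin{align}\label{kin}
\E(p)=\frac1{8\pi}\int_\Sigma N\Big(|\hat k|^2-(\tr\hat k)^2+\tfrac14F_{jl}(da^j)_{ab}(da^l)^{ab}\Big)\dvol_h .
\end{align}

By the maximum principle and weighted Schauder estimates, there is an invariant solution of
\[
(\Delta_h-|k|^2)u=\tr\hat k,\qquad u|_B=0,\qquad u=O(r^{-1/2}).
\]
Moving $\Sigma$ in spacetime with normal speed $u$ produces an odd pure gauge perturbation $p_u$, whose $\delta(\tr k)$ is $-\tr\hat k$. Lemma \ref{orth}, with $\delta_0\kappa_i=\delta_0\Omega_{ij}=0$, shows that $p_u$ is $\E$-orthogonal to all perturbations. Replacing $p$ by $p+p_u$, we may thus assume $\tr\hat k=0$.

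Then \eqref{kin} is nonnegative. If it vanishes, $\hat k=0$ and $a^j=d\chi^j$ for invariant functions $\chi^j$. In that case $p=\mathcal L_{\chi^j\eta_j}(h,k)$.
\end{proof}

\subsection{Even perturbations}

Let $\mathcal W$ be the space of even proportional perturbations with $\delta H=0$ on $B$. It contains $\mathcal S$ and the even part $\V_e$ of $\V$. By Lemma \ref{odd}, it suffices to prove the theorem on $\V_e$.

By Proposition \ref{gauge}, the elements of $\mathcal W$ that can be put in the Weyl gauge form a subspace $\mathcal W_0$ of codimension at most $n$. For $p\in\mathcal W_0$, Proposition \ref{formula}, Lemma \ref{move} and \eqref{kato} give
\begin{align}\label{key}
\widetilde\E(p)=\frac\pi2\,\mathcal I(\xi)+\sum_i\frac{\kappa_i}{8\pi}Q_i(\langle X,\n\rangle)\ge0,
\end{align}
where $\xi$ is the section associated with $p^X$. Hence a subspace of $\mathcal W$ on which $\widetilde\E$ is negative definite has dimension at most $n$.

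On $\V_e$ we have $\widetilde\E=\E$. For $p_0\in\mathcal S$ and $p\in\V_e$, Lemma \ref{orth} and \eqref{tilde} give
\begin{align}\label{split}
\widetilde\E(p_0,p)=0,\qquad\widetilde\E(p_0)=\T(p_0).
\end{align}
If $\E$ is negative definite on $\mathcal N\subset\V_e$, it follows that $\mathcal N\cap\mathcal S=0$ and that $\widetilde\E$ is negative definite on $\mathcal N\oplus\mathcal S$. Therefore $\dim\mathcal N\le n-\dim\mathcal S$.

Suppose now that $\dim\mathcal S=n$. Since $\mathcal S\cap\mathcal W_0=0$, we have $\mathcal W=\mathcal W_0\oplus\mathcal S$. Given $p\in\V_e$, choose $p_0\in\mathcal S$ with $p-p_0\in\mathcal W_0$. By \eqref{key} and \eqref{split},
\[
\E(p)=\widetilde\E(p-p_0)-\T(p_0)\ge0 .
\]
If $\E(p)=0$, then $p_0=0$, $p\in\mathcal W_0$ and $\mathcal I(\xi)=0$. By \eqref{kato}, $|\xi|$ is constant. It tends to zero at infinity because $t_1=t_2=0$, so $\xi=0$.

Thus $p^X$ has $\delta F=0$ and $\delta\omega=0$, and its metric part is $2\delta\psi\,h_\perp$. Smoothness of this tensor forces $\delta\psi=0$ on the axes. On $\Gamma_i$ we have $\delta\psi=\delta\log A_i=0$. The linearization of \eqref{red} says that $\delta\psi$ is harmonic in the half plane, and it decays. So $\delta\psi=0$ and $p=-\mathcal L_X(h,k)$. This proves Theorem \ref{index}. \qed

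\section{The proof of Theorem 1.1}

Both families have $n=1$, so the index is at most one. By Theorem \ref{index}, positivity follows from one proportional tangent vector with $\T<0$.

The metrics are given by explicit formulas that are smooth in the parameters. We identify the slices of nearby members by diffeomorphisms that preserve $\rho$ and $\phi^j$, are translations in $z$ near each rod endpoint, and equal the identity near infinity. The tangent vectors are then even perturbations.

\subsection{Black rings}

We drop the horizon label and let $J_1$ be the angular momentum along the ring. Write $\varkappa$ for the scale parameter of \cite{PS} and put $y=\frac12(\lambda+\sqrt{\lambda^2-4\nu})$. From \cite{PS,ER2},
\begin{gather*}
M=\frac{3\pi\varkappa^2\lambda}{1+\nu-\lambda},\quad
A=\frac{32\pi^2\varkappa^3\lambda(1+\nu+\lambda)y}{(1-\nu)^2(1-y^2)},\quad
\Omega_1=\frac1{2\varkappa}\sqrt{\frac{1+\nu-\lambda}{1+\nu+\lambda}},\\
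J_1=\frac{2\pi\varkappa^3\lambda(1+\lambda-6\nu+\lambda\nu+\nu^2)\sqrt{(1+\nu)^2-\lambda^2}}{(1+\nu-\lambda)^2(1-\nu)^2},\\
J_2=\frac{4\pi\varkappa^3\lambda\sqrt\nu\sqrt{(1+\nu)^2-\lambda^2}}{(1+\nu-\lambda)(1-\nu)^2}.
\end{gather*}
Introduce the parameters
\[
c=\frac\lambda{1+\nu}\in(0,1),\qquad\sigma=\frac{\sqrt{\lambda^2-4\nu}}{c(1-\nu)}\in(0,1],\qquad L^2=\frac{\varkappa^2c}{1-c}.
\]
They determine $\nu$ through $(1-\sigma^2c^2)(1-\nu)^2=(1-c^2)(1+\nu)^2$, and $\sigma=1$ corresponds to $\nu=0$. The formulas above become
\begin{gather*}
M=3\pi L^2,\qquad A=16\pi^2L^3(1+\sigma)\sqrt{\frac{c(1-\sigma^2c^2)}{1+c}},\qquad J_2=\frac A{8\pi}\sqrt{\frac{1-\sigma}{1+\sigma}},\\
J_1=2\pi L^3\,\frac{1+2c+\sigma^2c^2}{\sqrt{c(1+c)}},\qquad\Omega_1J_1=\pi L^2\,\frac{1+2c+\sigma^2c^2}{1+c}.
\end{gather*}

Let $p_0=\partial_c$ at fixed $L$ and $\sigma$. It is proportional, and it leaves $M$ and $J_2/A$ fixed. The Smarr relation $\frac23M=\frac{\kappa A}{8\pi}+\Omega_1J_1+\Omega_2J_2$ turns \eqref{T} into
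\[
\T(p_0)=\partial_c(\Omega_1J_1)\;\partial_c\log\frac{J_1}A .
\]
Direct differentiation gives
\begin{align*}
\partial_c(\Omega_1J_1)&=\pi L^2\,\frac{1+\sigma^2c(2+c)}{(1+c)^2}>0,\\
\partial_c\log\frac{J_1}A&=\frac{\sigma^2c^2(3+2c)-1}{c(1-\sigma^2c^2)(1+2c+\sigma^2c^2)} .
\end{align*}
The second expression vanishes exactly on the fold of the map $(L,c,\sigma)\mapsto(A,J_1,J_2)$, which separates the two branches. It is negative precisely when $\sigma^2c^2(3+2c)<1$, and this is \eqref{thin}. So $\T(p_0)<0$ for every thin ring, and (a) follows.

\subsection{Black Saturns}

Let $\Gamma_1$ be the rod of the ring. Write the four rod endpoints as
\[
x,\qquad x+\ell_1,\qquad y_1=x+\ell_1+d,\qquad\Lambda=y_1+\ell_2 .
\]
In the notation of \cite{EF} they are $L^2\kappa_3$, $L^2\kappa_2$, $L^2\kappa_1$, $L^2$. Put $y_2=d+\ell_2$, $y_3=d+\ell_1+\ell_2$ and $y_4=d+\ell_1$.

For $\bar c_2=0$ the only nonzero angular momentum is that of the ring, which we call $J$, with angular velocity $\Omega$. The formulas of \cite{EF} and their balance condition read
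\begin{gather}
J^2=\frac{\pi^2\Lambda^2x(x+\ell_1)}{2y_1},\qquad\Omega J=\frac{\pi x}2,\nonumber\\
G:=\log(d\Lambda)-\tfrac12\log(y_1y_2y_3y_4)=0 .\label{bal}
\end{gather}
Keep $\ell_1,\ell_2$ fixed and define
\begin{align*}
S&=\partial_xG=\partial_d\log J=\frac1\Lambda-\frac1{2y_1},\\
U&=\partial_x\log J=S+\frac1{2x}+\frac1{2(x+\ell_1)},\\
W&=\partial_dG=\frac1d+\frac1\Lambda-\frac12\sum_{a=1}^4\frac1{y_a}.
\end{align*}
The numbers $\log y_a$ lie strictly between $\log d$ and $\log\Lambda$, and by \eqref{bal} their mean is the midpoint. Convexity of $e^{-t}$ gives $W>0$.

Hence $p_0=W\partial_x-S\partial_d$ is tangent to a smooth curve of balanced Saturns, and it is proportional. Along it $\kappa_iA_i=4\pi^2\ell_i$ is constant, so
\begin{align}\label{sat}
\T(p_0)=\frac\pi2\,\delta x\;\delta\log J=\frac\pi2\,W(WU-S^2).
\end{align}

By scaling, let $d=1$ and $\ell_1,\ell_2\le\frac1{50}$. The balance condition can be rewritten as
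\[
(y_1-1)\Big(1-\frac{\ell_2^2}{y_1}\Big)=\ell_1(1+\ell_2)(2+\ell_1+\ell_2).
\]
It has exactly one solution with $x>0$, and this solution satisfies $2\ell_1\le y_1-1\le2.1\,\ell_1$. In particular $x\ge\ell_1$. It follows that
\[
0.44<S=\frac{y_1-\ell_2}{2y_1\Lambda}<\frac12,\qquad U\le\frac12+\frac3{4\ell_1}\le\frac{0.76}{\ell_1}.
\]
Moreover,
\begin{align*}
2W&=(y_1-1)\Big(\frac1{y_1}-\frac1{y_2\Lambda}\Big)+\frac{\ell_1}{y_4}-\frac x{y_3\Lambda}\\
&\le2.1\,\ell_1\cdot2\ell_2+\ell_1\big((y_3-1)+(\Lambda-1)\big)\le\ell_1(3.1\,\ell_1+6.2\,\ell_2)<0.2\,\ell_1 .
\end{align*}
Thus $WU<0.08<S^2$, and \eqref{sat} is negative. This proves (b). \qed

\section{Appendix A. Stability of the horizon}

The following fact is standard, see \cite[Section 2.1]{HW}. We give a proof that allows several components.

\begin{lemma}\label{stable}
For a biaxial black hole, $Q_i\ge0$ for every $i$.
\end{lemma}

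\begin{proof}
Suppose that the lowest eigenvalue of $Q_i$ is negative. Its eigenfunction is positive and invariant. Pushing $B_i$ into $\Sigma$ with this speed gives an invariant hypersurface $S_1$ with $H<0$, for the normal pointing away from $B_i$. Let $S_2$ be a large coordinate sphere, which has $H>0$ for the outward normal.

The metric $N^{-2}h$ is complete on $\Sigma\setminus B$. So there is a shortest geodesic of this metric from $S_1$ to $S_2$, and it leaves $S_1$ on the outer side. Let $a_1,a_2$ be the distance functions from $S_1,S_2$. They are invariant, and they are smooth along the interior of the geodesic.

By \eqref{metric}, the level sets of $t-a_1$ and $t+a_2$ are null hypersurfaces. Since $k$ has zero trace on invariant hypersurfaces, their expansions with respect to the gradient generators are $H/N$. Here $H$ is the mean curvature of the corresponding level set of $a_1$ or $a_2$, for the normal pointing toward $S_2$. By Raychaudhuri's equation these expansions do not increase toward the future.

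At the midpoint of the geodesic, the level set of $a_1$ therefore has $H<0$, while that of $a_2$ has $H>0$. But $a_1+a_2$ has a minimum there, so the first level set touches the second from the inside. Its mean curvature is then at least that of the second, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AK} A. Alaee, H. K. Kunduri. A Penrose-type inequality with angular momenta for black holes with 3-sphere horizon topology. arXiv:2205.09737.
\bibitem{AL} G. Arcioni, E. Lozano-Tellechea. Stability and critical phenomena of black holes and black rings. Phys. Rev. D 72 (2005).
\bibitem{Be} G. Benomio. The stable trapping phenomenon for black strings and black rings and its obstructions on the decay of linear waves. arXiv:1809.07795.
\bibitem{CCG} P. T. Chru\'sciel, J. Cortier, A. Garc\'ia-Parrado G\'omez-Lobo. On the global structure of the Pomeransky--Senkov black holes. Adv. Theor. Math. Phys. 14 (2010).
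\bibitem{CES} P. T. Chru\'sciel, M. Eckstein, S. J. Szybka. On smoothness of black Saturns. JHEP 11 (2010).
\bibitem{EEV} H. Elvang, R. Emparan, A. Virmani. Dynamics and stability of black rings. arXiv:hep-th/0608076.
\bibitem{EF} H. Elvang, P. Figueras. Black Saturn. JHEP 05 (2007).
\bibitem{ER} R. Emparan, H. S. Reall. A rotating black ring solution in five dimensions. Phys. Rev. Lett. 88 (2002).
\bibitem{ER2} R. Emparan, H. S. Reall. Black holes in higher dimensions. Living Rev. Relativ. 11 (2008), arXiv:0801.3471.
\bibitem{FKT} P. Figueras, M. Kunesch, S. Tunyasuvunakool. End point of black ring instabilities and the weak cosmic censorship conjecture. arXiv:1512.04532.
\bibitem{FMR} P. Figueras, K. Murata, H. S. Reall. Black hole instabilities and local Penrose inequalities. arXiv:1107.5785.
\bibitem{Gu} N. Gudapati. Axially symmetric perturbations of Kerr black holes I: A gauge-invariant construction of ADM energy. arXiv:1904.09670.
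\bibitem{HW} S. Hollands, R. M. Wald. Stability of black holes and black branes. Comm. Math. Phys. 321 (2013), arXiv:1201.0463.
\bibitem{HY} S. Hollands, S. Yazadjiev. Uniqueness theorem for 5-dimensional black holes with two axial Killing fields. Comm. Math. Phys. 283 (2008).
\bibitem{IK} A. D. Ionescu, S. Klainerman. On the global stability of the wave-map equation in Kerr spaces with small angular momentum. arXiv:1412.5679.
\bibitem{KSW} M. Khuri, B. Sokolowsky, G. Weinstein. A Penrose-type inequality with angular momentum and charge for axisymmetric initial data. arXiv:1902.00501.
\bibitem{Li} Z. Li. Asymptotic stability of large energy harmonic maps under the wave map from 2D hyperbolic spaces to 2D hyperbolic spaces. arXiv preprint, July 2017.
\bibitem{Ma} D. Maison. Ehlers--Harrison-type transformations for Jordan's extended theory of gravitation. Gen. Relativity Gravitation 10 (1979).
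\bibitem{OAI} OpenAI. The Kerr--Newman Penrose inequality for axisymmetric electrovacuum exteriors. Preprint, October 2026, github.com/openai/math.
\bibitem{PS} A. A. Pomeransky, R. A. Sen'kov. Black ring with two angular momenta. arXiv:hep-th/0612005.
\bibitem{PW} K. Prabhu, R. M. Wald. Black hole instabilities and exponential growth. arXiv:1501.02522.
\bibitem{SWay} J. E. Santos, B. Way. The black ring is unstable. arXiv:1503.00721.
\bibitem{SZ} R. Schoen, X. Zhou. Convexity of reduced energy and mass angular momentum inequalities. Ann. Henri Poincar\'e 14 (2013).
\bibitem{SW} D. Sudarsky, R. M. Wald. Extrema of mass, stationarity, and staticity, and solutions to the Einstein--Yang--Mills equations. Phys. Rev. D 46 (1992).
\end{thebibliography}

\end{document}
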